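\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\iC}{{\mathrm i}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\p}{\partial}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Gtwo}{\mathrm{G}_2}
\DeclareMathOperator{\tr}{tr}
\newcommand{\nb}{\mathbf{n}}
\newcommand{\w}{\wedge}
\newcommand{\lhk}{\mathbin{\lrcorner}}
\newcommand{\st}{{\ast}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Explicit nonembedding examples]
      {Explicit nonembedding examples\\ in special holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
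A short proof is given of Bryant's theorem on hypersurfaces in
$\SU(2)$-, $\Gtwo$-, and $\Spin(7)$-manifolds: analytic data
satisfying the natural constraints can be embedded, while smooth
data sometimes cannot.

The counterexamples in all three cases come from one explicit
coframing of the $3$-torus, and no differential equation has to be
solved to produce them. The embeddings come from the
Cauchy--Kovalevskaya theorem.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec: intro}

Let $H$ be one of the groups $\SU(2)$, $\Gtwo$, $\Spin(7)$, and call
a manifold of dimension $4$, $7$, $8$, respectively, an
\emph{$H$-manifold} if it is equipped with a torsion-free
$H$-structure. Its holonomy is then contained in~$H$. A hypersurface
$N$ in such a manifold inherits a coframing, an $\SU(3)$-structure,
or a $\Gtwo$-structure. The parallel forms of the ambient space
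restrict to closed forms on~$N$, and this imposes first-order
\emph{constraints} on the inherited structure. The mean curvature
of~$N$ can also be read off from that structure, by a formula that
makes sense whether or not an ambient space is given.

Bryant~\cite{Bryant2010} determined how far the constraints are from
being sufficient. His theorem has three parts, each valid for all
three groups.
\begin{enumerate}
\item[(A)] A real-analytic structure that satisfies the constraints
is induced by an essentially unique embedding into an $H$-manifold.
\item[(B)] A structure that satisfies the constraints and has
constant mean curvature, but is not real-analytic, is induced by no
immersion into an $H$-manifold.
\item[(C)] Structures as in (B) exist.
\end{enumerate}

Part (B) is a quick consequence of elliptic regularity, so the
substance of the nonembedding result is~(C). In~\cite{Bryant2010} it
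is obtained by three separate arguments: from an underdetermined
elliptic system for~$\SU(2)$, by perturbing the standard structure
on~$S^6$ subject to a nonlinear equation for~$\Gtwo$, and, in
outline, from a nonelliptic system of $29$ equations in $35$ unknowns
for~$\Spin(7)$. Ammann, Moroianu, and Moroianu~\cite{AMM} later gave
counterexamples in every dimension from three on. They solve a
conformal variational problem for the Dirac operator on a
$3$-manifold, remove the zeros of the resulting spinor, and then take
products with flat spaces.

The main observation of this article is that all of this analysis can
be replaced by the formula
\be\label{eq: example}
\eta_1=\d x,\qquad
\eta_2+\iC\,\eta_3
=\e^{\iC Cx}\bigl(\e^{f(x)}\,\d y+\iC\,\e^{-f(x)}\,\d z\bigr).
\ee
For \emph{every} smooth function~$f$, this coframing satisfies the
constraints and has constant mean curvature~$C$. It can be embedded
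only if $f$ is analytic. Substituting it into the model forms in
dimensions $6$ and~$7$ settles the other two cases. One obtains
compact examples, for each value of~$C$, in which no nonempty open
subset can be immersed.

Part (A) is proved in~\cite{Bryant2010} by the Cartan--K\"ahler
theorem, using the involutivity calculations of~\cite{Bryant1987}.
Another proof~\cite{AMM} starts from Koiso's extension theorem for
Einstein metrics~\cite{Koiso} and propagates a spinor. Neither
involutivity nor spinors will be needed here. For $\SU(2)$ and
$\Spin(7)$, the Cauchy--Kovalevskaya theorem applies directly to
evolution equations of the kind introduced by Hitchin~\cite{Hitchin}.
This is known (see~\cite{CLSS,FLS}), and the few lines required are
included. For~$\Gtwo$, one must also show that certain algebraic
compatibility conditions persist, which is done in~\cite{CLSS} by
calculating with stable forms. We instead multiply by a line and use
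the $\Spin(7)$ case. That reduction is due to Stock~\cite{Stock}, who
carries it out for compact~$N$ by means of an intrinsic torsion flow.
Here it comes down to the fact that $\Spin(7)$ contains no
one-parameter group of plane rotations.

The proof of (B) below is Bryant's, and the idea of passing to higher
dimensions by products is taken from~\cite{AMM}. When $f$ is constant,
or when $f$ is linear and~$C=0$, formula~\eqref{eq: example} gives
familiar left-invariant coframings on solvable groups. Coframings
containing an arbitrary function of one variable also occur in the
Lorentzian version of the problem~\cite{MS}. We know of no earlier use
of~\eqref{eq: example} for nonembedding.

Theorems 1--6 below contain, in this order, Theorems 1, 2, 7, 8, 4,
and~5 of~\cite{Bryant2010}. The $\Gtwo$ case is placed last because
its embedding theorem uses the $\Spin(7)$ case. The nonembedding
theorems do not depend on the embedding theorems.

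\section{Groundwork}\label{sec: groundwork}

\subsection{Conventions}
Manifolds, maps, and charts are smooth, and `analytic' means
real-analytic. A structure on~$N$ is \emph{analytic} if its defining
forms are analytic in some analytic atlas of~$N$. It is \emph{nowhere
analytic} if it is not analytic on any nonempty open subset.

A \emph{hypersurface} is a codimension one immersion $\iota:N\to M$
with a chosen unit normal~$\nb$. Its shape operator is $A=\nabla\nb$,
and its mean curvature is $h=\tr A$. For a form $\Psi$ on~$M$, the
pullback to~$N$ of its contraction with the normal is written
$\nb\lhk\Psi$. An embedding that induces a given structure is
\emph{essentially unique} if, for any other such embedding, some
diffeomorphism between neighborhoods of the two images is the identity
on~$N$ and matches the $H$-structures.

Apart from the basic descriptions of the three geometries, for which
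see \cite{Bryant1987,Joyce}, we use the Cauchy--Kovalevskaya theorem
and two classical regularity theorems.
\begin{itemize}
\item A Ricci-flat metric is analytic in harmonic
coordinates~\cite{DK}.
\item A smooth solution of a determined, analytic, elliptic system of
partial differential equations, linear or not, is
analytic~\cite{Morrey}.
\end{itemize}
Every $H$-manifold is Ricci-flat~\cite[Chapter 10]{Besse}, and it will
always be given the analytic atlas of harmonic charts. Its parallel
forms are analytic, since they solve analytic ordinary differential
equations along coordinate rays.

\subsection{Mean curvature}
If $\Psi$ is a parallel form and $X$ is a vector field, then, in any
orthonormal frame,
\be\label{eq: dXPsi}
\d(X\lhk\Psi)=\sum_i e^i\w\bigl((\nabla_{e_i}X)\lhk\Psi\bigr).
\ee

\begin{lemma}\label{lem: H}
Let $\Psi$ be a parallel form on~$M$, possibly $\bbR^k$-valued, and
let $N$ be a hypersurface. If $\beta=\iota^*\Psi$ satisfies
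$|v\lhk\beta|^2=\lambda|v|^2$ for all $v\in TN$, then
$\langle\d(\nb\lhk\Psi),\beta\rangle=\lambda h$.
\end{lemma}

\begin{proof}
Apply \eqref{eq: dXPsi} to a local extension of $\nb$ and pull back
to~$N$. This gives $\d(\nb\lhk\Psi)=\sum e^i\w(Ae_i\lhk\beta)$, summed
over an orthonormal frame of~$N$. The inner product with $\beta$ is
$\sum\langle Ae_i\lhk\beta,e_i\lhk\beta\rangle$, which is
$\lambda\tr A$ by polarization.
\end{proof}

\subsection{Analyticity}

\begin{lemma}\label{lem: regularity}
Let $\iota:N\to M$ be a hypersurface in an $H$-manifold.
\begin{enumerate}
\item If $h$ is constant, the structure induced on $N$ is analytic.
\item If $h$ and the induced metric are analytic in a given analytic
atlas of~$N$, then $\iota$ is analytic in that atlas.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In an analytic chart of~$M$, a small piece of $N$ is a graph. The
condition that $h$ equal a given constant is an analytic elliptic
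equation for the graphing function, which is therefore analytic. These
graphs supply an analytic atlas of~$N$ in which $\iota$ and~$\nb$, and
hence the induced forms, are analytic.

(2) Regard the metric $g_{ab}$ of~$N$, its Laplacian~$\Delta$, and the
function $h$ as given. In analytic charts, $\iota$ satisfies
$$
\Delta\iota^k+g^{ab}\,\Gamma^k_{ij}(\iota)\,\p_a\iota^i\,\p_b\iota^j
=-h\,\nb^k,
$$
where $\Gamma^k_{ij}$ are the Christoffel symbols of~$M$. Locally,
$\nb$ is an analytic function of $\iota$ and its first derivatives, so
this is a determined, analytic, elliptic system.
\end{proof}

The next lemma shows that no change of coordinates can repair the
examples.

\begin{lemma}\label{lem: Jacobi}
Suppose that the metric
\be\label{eq: gf}
\d x^2+\e^{2f(x)}\,\d y^2+\e^{-2f(x)}\,\d z^2
+\d u_1^2+\dots+\d u_m^2\qquad(m\ge0)
\ee
is analytic in some chart around a point at which $x=x_0$. Then $f$ is
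analytic at~$x_0$.
\end{lemma}

\begin{proof}
The $x$-lines are unit speed geodesics, so $\p_y$ is a Jacobi field
along each of them. In the given chart, the geodesic and Jacobi
equations are analytic ordinary differential equations. Hence
$|\p_y|^2=\e^{2f(x)}$ is an analytic function of the arclength~$x$.
\end{proof}

Thus \eqref{eq: gf} is nowhere analytic whenever $f$ is. Smooth,
periodic, nowhere analytic functions are classical. An example is
\be\label{eq: F}
F(x)=\sum_{k\ge1}2^{-k^2}\cos(2^kx).
\ee
(Its Fourier coefficients decay faster than any power of the frequency
but not exponentially, so it is smooth and fails to be analytic at
some point. Translation by a dyadic multiple of $2\pi$ changes it by a
trigonometric polynomial, so the closed set of such points is dense.)

\subsection{An initial value problem}
Throughout, $t$ is the first coordinate on $\bbR\times N$, and
neighborhoods of $\{0\}\times N$ are taken to meet each line
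$\bbR\times\{p\}$ in an interval.

\begin{lemma}\label{lem: CK}
Let $N$ be an analytic manifold, and let $S$ be an analytic,
fiber-preserving map from an open subset of
$\Lambda^q(T^*N)\otimes\bbR^k$ to $\Lambda^{q+1}(T^*N)\otimes\bbR^k$
that is a local diffeomorphism on each fiber. Let $\theta_0$ be an
analytic section of this open subset with $\d S(\theta_0)=0$. Then
$\theta_0$ extends to an analytic family $\theta=\theta_t$, defined
near $\{0\}\times N$, for which
$$
\Psi=\d t\w\theta+S(\theta)
$$
is closed. Any two such families agree near $\{0\}\times N$.
\end{lemma}

\begin{proof}
Write $\d_N$ for the exterior derivative at fixed~$t$. Then
$$
\d\Psi=\d_NS(\theta)+\d t\w\bigl(\p_tS(\theta)-\d_N\theta\bigr).
$$
The last term vanishes exactly when
\be\label{eq: CK}
\p_t\theta=(S'_\theta)^{-1}(\d_N\theta),
\ee
where $S'$ is the fiber derivative. By the Cauchy--Kovalevskaya
theorem, \eqref{eq: CK} has an analytic solution with initial value
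$\theta_0$ on a set $(-\epsilon,\epsilon)\times V$ around each point
of $\{0\}\times N$. The equation determines the Taylor series in~$t$
recursively, so these solutions are unique and patch together.
Finally, $\p_t\,\d_NS(\theta)=\d_N\d_N\theta=0$, so $\d_NS(\theta)$
remains zero.
\end{proof}

\section{HyperK\"ahler $4$-manifolds}\label{sec: SU2}

A coframing $\eta=(\eta_1,\eta_2,\eta_3)$ of a $3$-manifold determines
a metric and an orientation, for which
$$
\st\eta=(\eta_2\w\eta_3,\ \eta_3\w\eta_1,\ \eta_1\w\eta_2).
$$
An $\SU(2)$-structure on $M^4$ is a triple $\Upsilon$ of $2$-forms
that can be written at each point as $\eta_0\w\eta+\st\eta$ for some
coframe $(\eta_0,\eta_1,\eta_2,\eta_3)$. Such coframes are
orthonormal, and $\eta_0$ may be any unit covector. The structure is
torsion-free if and only if $\d\Upsilon=0$.

\subsection{Hypersurfaces}
A hypersurface in an $\SU(2)$-manifold inherits the coframing
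$\eta=\nb\lhk\Upsilon$, and $\iota^*\Upsilon=\st\eta$. Since
$\sum_a|v\lhk\st\eta_a|^2=2|v|^2$, Lemma~\ref{lem: H} gives the second
of the equations
\be\label{eq: SU2hyp}
\d\st\eta=0,\qquad
\st\Bigl(\sum_a\eta_a\w\d\eta_a\Bigr)=2h.
\ee

\begin{theorem}\label{thm: SU2embed}
An analytic coframing $\eta$ of $N^3$ with $\d\st\eta=0$ is induced by
an essentially unique embedding of $N$ into an $\SU(2)$-manifold.
\end{theorem}

\begin{proof}
The derivative of the polynomial map $S(\eta)=\st\eta$ sends $B\eta$,
for a $3$-by-$3$ matrix~$B$, to
$\bigl((\tr B)I-{}^tB\bigr)\st\eta$. If this is zero, then taking the
trace gives $\tr B=0$, and so $B=0$. Hence Lemma~\ref{lem: CK}
applies. It yields a closed triple
$\Upsilon=\d t\w\eta_t+\st\eta_t$, which induces $\eta$ on the slice
$t=0$.

Now take any embedding $\iota$ that induces~$\eta$.
By~\eqref{eq: SU2hyp}, its mean curvature is analytic, so $\iota$ is
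analytic by Lemma~\ref{lem: regularity}(2). The map
$(t,p)\mapsto\exp_{\iota(p)}(t\,\nb)$ is therefore an analytic
diffeomorphism from a neighborhood of $\{0\}\times N$ to a
neighborhood of~$\iota(N)$. By the Gauss lemma, it takes $\p_t$ to a
unit normal of the slices. Thus it pulls the ambient triple back to
$\d t\w\eta_t+\st\eta_t$ for an analytic family extending~$\eta$, and
this family is unique by Lemma~\ref{lem: CK}.
\end{proof}

\begin{theorem}\label{thm: SU2non}
Let $C$ be a real constant. A non-analytic coframing that satisfies
\be\label{eq: SU2cmc}
\d\st\eta=0,\qquad
\st\Bigl(\sum_a\eta_a\w\d\eta_a\Bigr)=2C
\ee
is not induced by any immersion into an $\SU(2)$-manifold.

For each~$C$, there are nowhere analytic solutions
of~\eqref{eq: SU2cmc} on $\bbR^3$ and on the $3$-torus.
\end{theorem}

\begin{proof}
An immersion inducing $\eta$ would have $h=C$ by~\eqref{eq: SU2hyp},
and $\eta$ would then be analytic by Lemma~\ref{lem: regularity}(1).

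For the second statement, define $\eta$ by~\eqref{eq: example}. Put
$\zeta=\e^f\d y+\iC\,\e^{-f}\d z$, so that
$\eta_2+\iC\,\eta_3=\e^{\iC Cx}\zeta$. The forms
$$
\st\eta_1=\d y\w\d z,\qquad
\st\eta_2+\iC\,\st\eta_3=\iC\,\e^{\iC Cx}\,\d x\w\zeta
$$
are closed, since their coefficients depend on $x$ alone. Also,
$\d\zeta=f'\,\d x\w\bar\zeta$ and
$\bar\zeta\w\zeta=2\iC\,\d y\w\d z$, whence
$$
\sum_a\eta_a\w\d\eta_a
=\Re\Bigl(\bar\zeta\w\bigl(\iC C\,\d x\w\zeta
          +f'\,\d x\w\bar\zeta\bigr)\Bigr)
=2C\,\d x\w\d y\w\d z.
$$
Thus \eqref{eq: SU2cmc} holds for every~$f$. The metric of $\eta$
is~\eqref{eq: gf} with $m=0$, so, by Lemma~\ref{lem: Jacobi}, $\eta$
is nowhere analytic if $f$ is. With $F$ as in~\eqref{eq: F}, take
$f=F$ when $C=0$ and $f(x)=F(Cx)$ otherwise. Then $\eta$ is periodic
in all three variables and descends to a torus.
\end{proof}

\begin{remark}[The flow]
Here \eqref{eq: CK} reads $\p_t\,\st\eta=\d_N\eta$. With the initial
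value~\eqref{eq: example}, this equation has a smooth solution near a
point $(t,x,y,z)=(0,x_0,y_0,z_0)$ if and only if $f$ is analytic
at~$x_0$. Indeed, a solution gives an embedding, as in the proof of
Lemma~\ref{lem: CK}, so the claim follows from the two theorems and
Lemma~\ref{lem: Jacobi}. Taking $C=0$ and $f=\epsilon F$ gives
unsolvable data arbitrarily $C^\infty$-close to the flat coframing of
the torus.
\end{remark}

\begin{remark}[Why the example fails to embed]
For $C=0$, one can see the obstruction without
Lemma~\ref{lem: regularity}. Given an immersion, the proof of
Lemma~\ref{lem: H} shows that
$\d\eta_a=(h\,e_a-Ae_a)\lhk(\eta_1\w\eta_2\w\eta_3)$, where the $e_a$
are dual to the~$\eta_a$. Since $h=0$ and $\d\eta_1=0$, we get
$A\p_x=0$, so the $x$-lines are geodesics of~$M$. Then $\e^{f(x)}$ is
the length of a Jacobi field of the analytic manifold~$M$, and $f$
must be analytic.
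\end{remark}

\section{$\Spin(7)$-manifolds}\label{sec: Spin7}

Let $e^1,\dots,e^7$ be the standard coframe of $\bbR^7$, and abbreviate
$e^i\w e^j$ to $e^{ij}$, and so on. The forms
$$
\beta_1=e^{45}+e^{67},\qquad
\beta_2=e^{46}-e^{57},\qquad
\beta_3=-e^{47}-e^{56}
$$
satisfy $\beta_a\w\beta_b=2\delta_{ab}\,e^{4567}$. The group $\Gtwo$ is
the stabilizer of the first of the forms
\be\label{eq: phi}
\begin{aligned}
\phi&=e^{123}+e^1\w\beta_1+e^2\w\beta_2+e^3\w\beta_3,\\
\st\phi&=e^{4567}+e^{23}\w\beta_1+e^{31}\w\beta_2+e^{12}\w\beta_3,
\end{aligned}
\ee
and it acts transitively on~$S^6$. A $\Gtwo$-structure is a $3$-form
$\sigma$ that is pointwise equivalent to~$\phi$. This is an open
condition, and $\sigma$ determines a metric and an orientation. The map
$S(\sigma)=\st_\sigma\sigma$ is analytic. Its fiber derivative is
\be\label{eq: dS}
S'_\sigma(\chi)
=\st_\sigma\bigl(\tfrac43\chi_1+\chi_7-\chi_{27}\bigr),
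\ee
where the subscripts denote the components of $\chi$ in the irreducible
$\Gtwo$-summands of~$\Lambda^3$ \cite[\S10.3]{Joyce}. In particular,
$S'_\sigma$ is invertible.

A $\Spin(7)$-structure on $M^8$ is a $4$-form $\Phi$ that is pointwise
equivalent to $e^0\w\phi+\st\phi$, where $e^0$ may be taken to be any
unit covector. It is torsion-free, meaning that $\nabla\Phi=0$, if and
only if $\d\Phi=0$ \cite{Bryant1987}.

\subsection{Hypersurfaces}
A hypersurface in a $\Spin(7)$-manifold inherits the $\Gtwo$-structure
$\sigma=\nb\lhk\Phi$, and $\iota^*\Phi=\st\sigma$.
By~\eqref{eq: phi} and transitivity, $|v\lhk\st\sigma|^2=4|v|^2$. With
Lemma~\ref{lem: H}, this gives
\be\label{eq: Spin7hyp}
\d\st\sigma=0,\qquad \st(\sigma\w\d\sigma)=4h.
\ee

\begin{theorem}\label{thm: Spin7embed}
An analytic $\Gtwo$-structure $\sigma$ on $N^7$ with $\d\st\sigma=0$ is
induced by an essentially unique embedding of $N$ into a
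$\Spin(7)$-manifold.
\end{theorem}

\begin{proof}
By~\eqref{eq: dS}, Lemma~\ref{lem: CK} applies to
$S(\sigma)=\st_\sigma\sigma$. It yields a closed $\Spin(7)$-structure
$\Phi=\d t\w\sigma_t+S(\sigma_t)$ that induces $\sigma$ on the slice
$t=0$. Uniqueness is proved as in Theorem~\ref{thm: SU2embed},
with~\eqref{eq: Spin7hyp} in place of~\eqref{eq: SU2hyp}.
\end{proof}

\begin{theorem}\label{thm: Spin7non}
Let $C$ be a real constant. A non-analytic $\Gtwo$-structure that
satisfies
\be\label{eq: Spin7cmc}
\d\st\sigma=0,\qquad \st(\sigma\w\d\sigma)=4C
\ee
is not induced by any immersion into a $\Spin(7)$-manifold.

For each~$C$, there are nowhere analytic solutions
of~\eqref{eq: Spin7cmc} on $\bbR^7$ and on the $7$-torus.
\end{theorem}

\begin{proof}
The first statement follows from~\eqref{eq: Spin7hyp} and
Lemma~\ref{lem: regularity}(1).

For the second, let $\eta$ be the periodic coframing in the proof of
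Theorem~\ref{thm: SU2non}. In~\eqref{eq: phi}, replace $e^1,\dots,e^7$
by $\eta_1,\eta_2,\eta_3,\d u_1,\dots,\d u_4$. The result is a
$\Gtwo$-structure $\sigma$ with constant forms~$\beta_a$. The form
$\st\sigma$ is closed because the three $2$-forms $\eta_a\w\eta_b$ are.
Moreover, $\d\sigma=\sum\d\eta_a\w\beta_a$, so
$$
\sigma\w\d\sigma
=2\sum_a\eta_a\w\d\eta_a\w\d u_1\w\dots\w\d u_4=4C\,\st1.
$$
The metric is~\eqref{eq: gf} with $m=4$, which is nowhere analytic by
Lemma~\ref{lem: Jacobi}.
\end{proof}

\subsection{The flow}
In this case \eqref{eq: CK} is Hitchin's equation
$\p_t\,\st\sigma=\d_N\sigma$. A smooth solution with coclosed initial
value makes $\d t\w\sigma+\st\sigma$ closed. Consequently, for the
initial value just constructed, there is no smooth solution in a
neighborhood of any point of $\{0\}\times N$.

\section{$\Gtwo$-manifolds}\label{sec: G2}

An $\SU(3)$-structure on a $6$-manifold is a pair $(\omega,\Omega)$
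that can be written at each point as
$$
\omega=\sum_{j=1}^3a_j\w b_j,\qquad
\Omega=\rho+\iC\,\psi
=(a_1+\iC\,b_1)\w(a_2+\iC\,b_2)\w(a_3+\iC\,b_3).
$$
The coframe $(a_j,b_j)$ is orthonormal, and the volume form is
$\frac16\omega^3$. Multiplying $\Omega$ by $\pm\iC$ gives another
$\SU(3)$-structure with the same metric.

Given a $\Gtwo$-structure $\sigma$ and a unit covector~$\nu$, there is
a unique $\SU(3)$-structure on $\ker\nu$ for which
\be\label{eq: split}
\sigma=\nu\w\omega+\rho,\qquad
\st\sigma=\tfrac12\omega^2-\nu\w\psi.
\ee
(By transitivity, it is enough to read this off from~\eqref{eq: phi}
with $\nu=e^1$.) Conversely, these formulae build a $\Gtwo$-structure,
with the product metric, from any $\SU(3)$-structure and an additional
covector~$\nu$. A $\Gtwo$-structure is torsion-free if and only if
$\d\sigma=0$ and $\d\st\sigma=0$ \cite{Bryant1987}.

\subsection{Hypersurfaces}
By~\eqref{eq: split}, a hypersurface in a $\Gtwo$-manifold inherits an
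$\SU(3)$-structure with $\iota^*\sigma=\rho$,
$\iota^*\st\sigma=\frac12\omega^2$, and $\nb\lhk\st\sigma=-\psi$. Since
$|v\lhk\frac12\omega^2|^2=2|v|^2$, Lemma~\ref{lem: H}, applied to
$\st\sigma$, gives the last of the equations
\be\label{eq: G2hyp}
\d\rho=0,\qquad \d(\omega^2)=0,\qquad \st(\omega\w\d\psi)=-2h.
\ee

\begin{theorem}\label{thm: G2embed}
An analytic $\SU(3)$-structure on $N^6$ is induced by an embedding into
a $\Gtwo$-manifold if and only if $\d\rho=0$ and $\d(\omega^2)=0$. The
embedding is essentially unique.
\end{theorem}

\begin{proof}
Necessity is part of~\eqref{eq: G2hyp}. For the converse, let $s$ be
the coordinate on the first factor of $\tilde N=\bbR\times N$.
Applying~\eqref{eq: split} to $(\omega,\iC\,\Omega)$ and $\nu=\d s$
gives a $\Gtwo$-structure on~$\tilde N$ with
\be\label{eq: lift}
\tilde\sigma=\d s\w\omega-\psi,\qquad
\st\tilde\sigma=\tfrac12\omega^2-\d s\w\rho.
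\ee
It is analytic and coclosed, so Lemma~\ref{lem: CK} provides a closed
$\Spin(7)$-structure $\Phi=\d t\w\tilde\sigma_t+S(\tilde\sigma_t)$ with
$\tilde\sigma_0=\tilde\sigma$. The Taylor coefficients determined
by~\eqref{eq: CK} do not depend on~$s$. We may therefore take $\Phi$ to
be defined for all~$s$ and invariant under $X=\p_s$.

Let $\xi$ be the $1$-form metrically dual to~$X$. It has no $\d t$
component, and it equals $\d s$ where $t=0$. We claim that $\xi=\d s$
everywhere. If not, analyticity gives
$$
\xi=\d s+t^k\alpha+O(t^{k+1}),\qquad
\d\xi=k\,t^{k-1}\,\d t\w\alpha+O(t^k),
$$
with $k\ge1$ and $\alpha$ a $1$-form on $\tilde N$ that is not
identically zero. Since $X$ preserves~$\Phi$, it is a Killing field, so
$\nabla_vX=\frac12(v\lhk\d\xi)^\sharp$. Since also $\Phi$ is closed,
$\d(X\lhk\Phi)=0$. Thus \eqref{eq: dXPsi} becomes
$$
\sum_ie^i\w\bigl((e_i\lhk\d\xi)^\sharp\lhk\Phi\bigr)=0.
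$$
Dividing by $k\,t^{k-1}$ and letting $t\to0$ gives
$$
\d t\w(\alpha^\sharp\lhk\Phi)-\alpha\w(\p_t\lhk\Phi)=0
$$
along $t=0$. Pulled back to~$\tilde N$, this says that
$\alpha\w\tilde\sigma=0$. But \eqref{eq: split} shows that the wedge
product of a unit covector with a $\Gtwo$-structure is never zero.
Hence $\alpha=0$, a contradiction.

By the claim, $\p_s$ is a unit normal to the level sets of~$s$ for each
of the metrics of~$\tilde\sigma_t$. Each $\tilde\sigma_t$ therefore has
the form~\eqref{eq: lift} for an $\SU(3)$-structure
$(\omega_t,\Omega_t)$ on~$N$. Let $\sigma=\d t\w\omega_t+\rho_t$, a
$\Gtwo$-structure near $\{0\}\times N$ in $\bbR\times N$. Then
\be\label{eq: Phisigma}
\Phi=\d t\w(\d s\w\omega_t-\psi_t)+\tfrac12\omega_t^2-\d s\w\rho_t
=\st\sigma-\d s\w\sigma.
\ee
So $\d\Phi=0$ is equivalent to $\d\sigma=0$ and $\d\st\sigma=0$, and
the slice $t=0$ is the required embedding.

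Finally, as in Theorem~\ref{thm: SU2embed}, any embedding that induces
$(\omega,\Omega)$ is analytic, by~\eqref{eq: G2hyp} and
Lemma~\ref{lem: regularity}(2). Its normal exponential map pulls the
ambient $3$-form back to $\d t\w\omega_t+\rho_t$ for an analytic family
of $\SU(3)$-structures. By~\eqref{eq: Phisigma}, the
lifts~\eqref{eq: lift} of this family solve the problem of
Lemma~\ref{lem: CK} on~$\tilde N$, and so they are unique.
\end{proof}

\begin{theorem}\label{thm: G2non}
Let $C$ be a real constant. A non-analytic $\SU(3)$-structure that
satisfies
\be\label{eq: G2cmc}
\d\rho=0,\qquad \d(\omega^2)=0,\qquad \st(\omega\w\d\psi)=-2C
\ee
is not induced by any immersion into a $\Gtwo$-manifold.

For each~$C$, there are nowhere analytic solutions
of~\eqref{eq: G2cmc} on $\bbR^6$ and on the $6$-torus.
\end{theorem}

\begin{proof}
The first statement follows from~\eqref{eq: G2hyp} and
Lemma~\ref{lem: regularity}(1).

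For the second, let $\eta$ again be the periodic coframing in the proof
of Theorem~\ref{thm: SU2non}, and set
$$
\omega=\sum_a\eta_a\w\d u_a,\qquad
\Omega=-\iC\,(\eta_1+\iC\,\d u_1)\w(\eta_2+\iC\,\d u_2)
              \w(\eta_3+\iC\,\d u_3).
$$
Write $\eta_{123}$ and $\d u_{123}$ for the volume forms of the two
$3$-dimensional factors, and let $\st\eta_a$ and $\st\d u_a$ be
computed in those factors. Expanding, one finds
\begin{align*}
\rho&=\sum_a\st\eta_a\w\d u_a-\d u_{123},&
\tfrac12\omega^2&=-\sum_a\st\eta_a\w\st\d u_a,\\
\psi&=\sum_a\eta_a\w\st\d u_a-\eta_{123},&
\tfrac16\omega^3&=-\eta_{123}\w\d u_{123}.
\end{align*}
The forms in the first row are closed because $\d\st\eta=0$, and the
second row gives
$$
\omega\w\d\psi=\sum_a\eta_a\w\d\eta_a\w\d u_{123}
=-2C\cdot\tfrac16\omega^3.
$$
The metric is~\eqref{eq: gf} with $m=3$, which is nowhere analytic by
Lemma~\ref{lem: Jacobi}.
\end{proof}

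\subsection{The flow}
Hitchin's equations for a family of $\SU(3)$-structures are
$$
\p_t\rho=\d_N\omega,\qquad
\p_t\bigl(\tfrac12\omega^2\bigr)=-\d_N\psi.
$$
They preserve the conditions $\d_N\rho=0$ and $\d_N(\omega^2)=0$, and
together with these they say that $\d t\w\omega+\rho$ is torsion-free.
Theorem~\ref{thm: G2embed} solves them for all analytic data satisfying
the constraints. For the data of Theorem~\ref{thm: G2non}, no smooth
family solves them in a neighborhood of any point of $\{0\}\times N$.

\end{document}
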